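\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Min}{M_{\rm in}}
\newcommand{\Mp}{M_P}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eo}{\epsilon_0}

\title{Soft emission from memory-burdened PBHs:\\ dark matter with a gradual transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the dark matter abundance of light primordial black holes (PBHs), and of the particles they emit, with the onset of the memory burden derived from its prototype Hamiltonian instead of imposed as a step. Existing treatments of a gradual onset find a luminosity falling as $1/t$. This excludes light PBHs as dark matter unless they radiate less than about $10^{-10}$ of their mass. We show that the $1/t$ tail is absent if the PBH can emit soft quanta at a rate that vanishes as a power $\omega^\sigma$ of their energy. In the golden-rule description, the energy still to be released in the transition obeys an explicit bound that falls as $t^{-2/(\sigma-1)}$. The bound holds for every critical exponent $p\geq2$ and with arbitrary additional emission channels. For dipole emission of Hawking strength and entropy exponent $k=2$, the evaporation constraints then allow initial masses from about $10^5$ g to $8\times10^6$ g even if half of the mass is radiated, and up to $2\times10^8$ g if one percent is. We obtain the two-component relic abundance in closed form, with a sharp bound on the particle fraction. The warm fraction is below $5\times10^{-4}$ for any particle mass. Constraints from PBH mergers are independent and are not relaxed.
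\end{abstract}

\section{Introduction}

Primordial black holes (PBHs) can contribute to the dark matter (DM) in two ways. They may survive until today, or they may emit stable particles as Hawking radiation \cite{Hawking}. In the semiclassical theory, a PBH that completes its emission before big bang nucleosynthesis (BBN) leaves no black hole behind, while PBHs that form all of the DM must be heavier than about $10^{17}$ g \cite{Carr}.

The memory burden effect \cite{Dvali18,Dvali20,DVZ} could change this picture, since the information stored in a black hole resists its decay. The effect is usually modelled as a step: when the mass reaches $q\Min$, the luminosity drops by a factor $S^{-k}$, where $S$ is the entropy. A window for PBH DM then opens below $10^9$ g \cite{Alexandre,Thoss}. Haque, Maity, Maity and Mambrini \cite{HMMM} used the step to compute the combined abundance of the surviving PBHs and of the DM particles that they emit. The Lyman-$\alpha$ limits on particles emitted by burdened PBHs were later worked out in \cite{NCDM}.

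The step has since turned out to be a crucial assumption. Montefalcone et al.\ \cite{Montefalcone} replaced it by a smooth interpolation and found that the window closes unless the transition is practically instantaneous or $1-q\lesssim10^{-10}$. Dvali, Zantedeschi and Zell \cite{DZZ25} estimated the transition from the prototype Hamiltonian of the effect. They found that a fixed mass fraction $\delta$ is emitted in each $e$-fold of time, and that observations require $\delta\lesssim10^{-11}$. Below $10^9$ g, this excludes every critical exponent $p\geq3$ of the Hamiltonian. These limits were developed further in \cite{Dondarini,Zhang}. On this view, the scenario of \cite{HMMM}, in which a sizeable part of the mass is radiated, is ruled out.

In this paper we show that the same Hamiltonian gives a different answer once the emission of soft quanta is included. At fixed memory, the black hole has a lowest energy. As it approaches this energy the emitted quanta become softer, and the rate falls as a power of the remaining energy instead of exponentially. The transition is gradual, but its tail carries very little energy. Our main result is a bound on that energy, from which the allowed masses and the relic abundance follow.

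Several ingredients are due to others. The Hamiltonian and its minimum are those of \cite{Dvali18,Dvali20,DVZ}, and the decay into a continuum is mentioned in \cite{DVZ}. That the shifted gap selects the frequency of the outgoing radiation was used for gravitational waves from mergers in \cite{Swift,DZZ26}. Toy models that approach a remnant asymptotically appear in \cite{Ong}, and power-law cooling is familiar from near-extremal black holes \cite{Page}. What we add is the relaxation bound and its consequences for DM. We take the memory burden itself as a hypothesis; see \cite{Banks} for a dissenting view.

In section \ref{sec:mass} we derive the mass evolution of a PBH and bound its late emission. Section \ref{sec:dm} turns to DM: we count the emitted particles, find the allowed PBH masses and give the total abundance. Section \ref{sec:concl} contains our conclusions. The main symbols are collected below.

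\begin{tcolorbox}[colback=gray!5!white,colframe=gray!50!black,title=Notation]
\begin{itemize}
\item[] $\Min,\ q\Min$: initial mass, and lowest mass at fixed memory
\item[] $U,\ U_0$: energy above $q\Min$, and its initial value $(1-q)\Min$
\item[] $\tau,\ t_*,\ t_0$: Hawking lifetime, relaxation time, present time
\item[] $p,\ k$: critical exponent, and entropy exponent of the final phase
\item[] $\sigma,\ b$: spectral index and strength of the soft channel
\end{itemize}
\end{tcolorbox}

\section{Mass evolution of PBHs and the effects of soft emission}\label{sec:mass}

A Schwarzschild PBH of initial mass $\Min$ has radius $r_g=\Min/(4\pi\Mp^2)$, where $\Mp$ is the reduced Planck mass. Its entropy, initial Hawking power and semiclassical lifetime are \cite{Montefalcone}
\begin{equation}
S=\frac{\Min^2}{2\Mp^2}\simeq2.6\times10^{10}\Big(\frac{\Min}{1\,{\rm g}}\Big)^2,\qquad
P_H=\frac{\Min}{3\tau},\qquad
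\tau\simeq4\times10^{-28}\Big(\frac{\Min}{1\,{\rm g}}\Big)^3\,{\rm s}.
\end{equation}
In the fully burdened phase the power is taken to be $P_k=S^{-k}P_H$. Our task is to describe the evolution between these two regimes.

\subsection{Energy of a PBH at fixed memory}

The prototype Hamiltonian is \cite{Dvali20,DZZ25}
\begin{equation}
\hat H=\eo\,\hat n_0+\Big(1-\frac{\hat n_0}{N_c}\Big)^p\hat E_m,\qquad 0\leq n_0\leq N_c .
\label{eq:H}
\end{equation}
Here $n_0$ is the occupation number of the master mode, and $E_m$ is the energy that the stored memory pattern would cost in vacuum. The PBH is born with $n_0=N_c$, so that $\Min=\eo N_c$. The black hole dictionary is
\begin{equation}
\eo=\frac1{r_g}\simeq1.3\times10^{14}\Big(\frac{1\,{\rm g}}{\Min}\Big)\,{\rm GeV},\qquad
\frac{E_m}{\Min}\simeq\frac{\sqrt S}{2}.
\label{eq:dict}
\end{equation}
We take $p\geq2$ and identify the mass of the PBH with its total energy.

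Let $\ell=N_c-n_0$ be the number of quanta lost by the master mode. The energy levels lie on the convex curve
\begin{equation}
E(\ell)=\Min-\eo\ell_*\Big(u-\frac{u^p}{p}\Big),\qquad u=\frac{\ell}{\ell_*},\qquad
\ell_*=N_c\Big(\frac{\Min}{pE_m}\Big)^{\frac1{p-1}},
\end{equation}
whose slope is
\begin{equation}
E'(\ell)=-\eo\,y,\qquad y=1-u^{p-1}.
\end{equation}
The effective gap $\eo y$ closes at $\ell=\ell_*$, where the energy has its minimum $E_*\equiv q\Min$. The parameter $q$ is therefore determined by the Hamiltonian:
\begin{equation}
U_0\equiv(1-q)\Min=\frac{p-1}{p}\,\eo\ell_* .
\label{eq:q}
\end{equation}
For $\Min=10^6$ g, Eq.~\eqref{eq:dict} gives $1-q\simeq10^{-4}$, $10^{-2}$ and $1/2$ for $p\simeq4$, $7$ and $45$. We assume $\ell_*\geq2p$, which holds by many orders of magnitude in all cases of interest.

Emission can only reach states with $E\leq\Min$, that is, with $u^{p-1}\leq p$. In all such states
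\begin{equation}
\frac{n_0}{N_c}\geq\chi\equiv1-\Big(\frac{\Min}{E_m}\Big)^{\frac1{p-1}}=1-\frac{1-q}{c_p},\qquad
c_p=(p-1)\,p^{-\frac{p}{p-1}} .
\label{eq:chi}
\end{equation}
Since $\dd\ln c_p/\dd p=\ln p/(p-1)^2>0$ and $c_2=1/4$, we have $\chi\geq1-4(1-q)$. With the dictionary \eqref{eq:dict} we also have $\chi\geq0.4$ whenever $q\geq1/2$.\footnote{For $p\geq25$ this follows from $c_p>5/6$. For $p\leq25$ it follows from $(2/\sqrt S)^{1/24}\leq0.6$, which holds for $S\geq2\times10^{11}$.}

We now relate the remaining energy $U=E-E_*$ to the gap. Consider
\begin{equation}
\varphi(u)\equiv\frac{U_0y^2-U}{\eo\ell_*}=\frac{p-1}{p}\,(y^2-1)+u-\frac{u^p}{p}.
\end{equation}
It vanishes at $u=0$ and $u=1$, and its derivative is
\begin{equation}
\varphi'(u)=y\,\big(1-A\,u^{p-2}\big),\qquad A=\frac{2(p-1)^2}{p}.
\end{equation}
For $p=2$ we have $A=1$, so $\varphi$ vanishes identically. For $p>2$ we have $A>1$, and the bracket changes sign once, at some $u_1<1$. Then $\varphi$ increases on $(0,u_1)$, decreases on $(u_1,1)$ and increases for $u>1$. In both cases $\varphi\geq0$, so that on either side of the minimum
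\begin{equation}
U\leq U_0\,y^2 .
\label{eq:Uy}
\end{equation}

The levels are discrete, so we need the same statement for a single step. If $|\ell-\ell_*|\geq1$, let $\ell'$ be the neighbouring level in the direction of $\ell_*$, and set $\omega_\ell=E(\ell)-E(\ell')$. Because $|y|$ decreases towards $\ell_*$, we have $\omega_\ell\geq\eo|y(\ell')|$. Eq.~\eqref{eq:Uy} then gives
\begin{equation}
U(\ell)=\omega_\ell+U(\ell')\leq\omega_\ell+U_0\,(\omega_\ell/\eo)^2 .
\end{equation}
If $|\ell-\ell_*|<1$, we set $\omega_\ell=0$. In this interval $|y|\leq1$, because $(1+1/\ell_*)^{p-1}<e^{1/2}<2$, and hence $U\leq\eo$. Finally, $U\leq U_0$ in every accessible state, which covers the case $\omega_\ell>\eo$. Altogether,
\begin{equation}
U(\ell)\leq\eo+U_0\,\min\Big(1,\frac{\omega_\ell}{\eo}\Big)^2 .
\label{eq:Uw}
\end{equation}
A PBH that still has appreciable energy to radiate thus has an appreciable gap through which to radiate it.

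\subsection{Emission rate}

To describe evaporation, the master mode must be coupled to a continuum. We write
\begin{equation}
\hat H_{\rm int}=\frac{\hat a_0+\hat a_0^\dagger}{\sqrt{N_c}}\,\hat{\mathcal O},
\end{equation}
where $\hat{\mathcal O}$ is an operator of the light fields at the position of the PBH. The factor $N_c^{-1/2}$ is of the order of the gravitational coupling $S^{-1/2}$. By Fermi's golden rule, the step $\ell\to\ell'$ releases the energy $\omega_\ell$ at the rate
\begin{equation}
\Gamma_\ell=\frac{n}{N_c}\,J(\omega_\ell),\qquad
J(\omega)=\int\dd t\,e^{i\omega t}\langle0|\hat{\mathcal O}(t)\hat{\mathcal O}(0)|0\rangle .
\label{eq:golden}
\end{equation}
Here $n=n_0$ if the step lowers $n_0$, and $n=n_0+1$ if it raises it.

For an operator of dimension $D$ built from massless fields, scaling gives $J\propto\omega^\sigma$ with $\sigma=2D-1$. Dipole emission of a photon has $\sigma=3$. Quadrupole emission, or emission of a neutrino pair, has $\sigma=5$. Two-photon emission through $F_{\mu\nu}F^{\mu\nu}$ has $\sigma=7$.\footnote{Like the prototype itself, we do not track the spin of the PBH. The last channel requires no exchange of angular momentum.} We normalize the channel by its share $b$ of the initial power, $\eo J(\eo)=bP_H$. As a benchmark we use the photon share of Hawking radiation, $b=0.82/108\simeq7.6\times10^{-3}$ \cite{Hooper}. Since $P_Hr_g^2\simeq0.02$, the ratio $\Gamma_\ell/\omega_\ell$ is initially about $10^{-4}$. It decreases as the gap closes, so the golden rule improves at late times.

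We do not need to know the other channels. We assume only the following.
\begin{enumerate}
\item[(i)] The populations of the levels obey a master equation in which every transition lowers the energy of the PBH. As in \cite{HMMM}, accretion is neglected.
\item[(ii)] One channel is of the form \eqref{eq:golden}, with
\begin{equation}
\omega J(\omega)\geq bP_H\,\min(1,\omega/\eo)^{\sigma+1}\qquad\text{for }\omega\geq\omega_c .
\label{eq:soft}
\end{equation}
The threshold $\omega_c<\eo$, which may be zero, allows for a particle mass or a plasma frequency. We take $\sigma\geq3$, since a channel with smaller $\sigma$ also satisfies the inequality with $\sigma=3$.
\item[(iii)] Transitions that release memory lower $E_*$ at a mean rate of at most $P_k$. If $E_m$ changes, $q$ and $\chi$ denote their smallest values among the sectors visited.
\end{enumerate}
Any number of further memory-conserving transitions is allowed, with arbitrary rates and arbitrary changes of $\ell$. Assumption (iii) expresses the usual hypothesis that memory is retained during the transition and leaks only through the $S^{-k}$ process \cite{DZZ25,Dondarini}. Assumption (ii) is the one that the earlier analyses did not make. It is natural for a black hole, whose greybody factors vanish only as powers of the frequency.

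\subsection{Energy released after a given time}

Let us define
\begin{equation}
\nu=\frac{\sigma+1}{2},\qquad
\Delta=\eo+U_0\Big(\frac{\omega_c}{\eo}\Big)^2,\qquad
t_*=\frac{U_0}{b\chi P_H}=\frac{3(1-q)}{b\chi}\,\tau .
\label{eq:tstar}
\end{equation}
We claim that in every accessible state the total power $P$ satisfies
\begin{equation}
P\geq\frac{U_0}{t_*}\left[\frac{(U-\Delta)_+}{U_0}\right]^{\nu},
\label{eq:drift}
\end{equation}
where $x_+=\max(x,0)$. If $\omega_\ell<\omega_c$, Eq.~\eqref{eq:Uw} gives $U\leq\Delta$ and the right-hand side vanishes. Otherwise, Eqs.~\eqref{eq:chi}, \eqref{eq:golden} and \eqref{eq:soft} give
\begin{equation}
P\geq\omega_\ell\Gamma_\ell\geq b\chi P_H\min(1,\omega_\ell/\eo)^{2\nu},
\end{equation}
and Eq.~\eqref{eq:drift} follows from Eq.~\eqref{eq:Uw}. All other channels contribute positively to $P$, which is why their rates are not needed.

Let $W(t)=\langle U\rangle$ be the average over the PBH population, with $t$ counted from formation. The master equation gives $\dot W=-\langle P\rangle-\dd\langle E_*\rangle/\dd t$. The right-hand side of Eq.~\eqref{eq:drift} is convex in $U$, so Jensen's inequality and assumption (iii) yield
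\begin{equation}
\dot W\leq-\frac{U_0}{t_*}\left[\frac{(W-\Delta)_+}{U_0}\right]^{\nu}+P_k .
\label{eq:ode}
\end{equation}
The solution of $\dot w=-w^\nu/t_*$ with $w(0)=1$ is
\begin{equation}
w(t)=\Big[1+(\nu-1)\frac{t}{t_*}\Big]^{-\frac1{\nu-1}} .
\end{equation}
The function $\overline W=\Delta+U_0w+P_kt$ therefore satisfies Eq.~\eqref{eq:ode} with the inequality reversed, and $\overline W(0)\geq W(0)$. The right-hand side of Eq.~\eqref{eq:ode} is non-increasing in $W$, so $W-\overline W$ cannot increase while it is positive. Hence $W\leq\overline W$ at all times.

The mean energy radiated between $t$ and today, in all species, is
\begin{equation}
R(t)=W(t)-W(t_0)+\langle E_*(t)-E_*(t_0)\rangle\leq W(t)+P_k\,(t_0-t).
\end{equation}
Inserting $W\leq\overline W$, we arrive at our main result:
\begin{equation}
\boxed{\;\frac{R(t)}{q\Min}\leq F(t)+\eta,\qquad
F(t)=\frac{1-q}{q}\left[1+\frac{\sigma-1}{2}\,\frac{t}{t_*}\right]^{-\frac{2}{\sigma-1}},\qquad
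\eta=\frac{\Delta+P_kt_0}{q\Min}.\;}
\label{eq:main}
\end{equation}
The function $F$ bounds the entire contribution of the transition, and it depends on $p$ only through $q$ and $\chi$. The term $P_kt_0$ is the emission of the fully burdened phase, which is also present in the step model. The term $\Delta$ is negligible. Indeed, $\eo/\Min=2\pi/S$, and a threshold $\omega_c=1$ MeV adds less than $10^{-15}$ to $\Delta/\Min$ for $\Min\leq4\times10^9$ g.

To see how tight the bound is, keep a single channel with a pure power law and take $\ell_*\to\infty$. The evolution is then deterministic:
\begin{equation}
\dot U=-bP_H\Big(1-\frac{\ell}{N_c}\Big)\,y^{\sigma+1}.
\end{equation}
For $p=2$ we have $y^2=U/U_0$ exactly and $\ell/N_c\lesssim S^{-1/2}$. Thus $U=U_0w(t)$, and $F$ cannot be improved uniformly in $p$. For $p>2$ we have $y^2\simeq A\,U/U_0$ near the minimum. The late-time exponent is unchanged, and the coefficient is smaller by at least a factor $A^{\nu/(\nu-1)}$. In both cases the luminosity falls as $t^{-(\sigma+1)/(\sigma-1)}$, and the energy of the quanta falls as $t^{-1/(\sigma-1)}$. The slowdown is spread over a mass of at least order $U_0/A$, so it is far from a step.

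We can now compare with the earlier treatments. If the power varies as $\exp[M/(\delta\Min)]$, the PBH loses a mass $\delta\Min$ in every $e$-fold of time. The interpolation of \cite{Montefalcone} and the estimate of \cite{DZZ25} are both locally of this form. In \cite{DZZ25} the quanta keep the energy $\eo$, and the rate is suppressed by $S^{-\Delta N}$, with $\Delta N=1-y$ in our notation. A quantum of the matched energy $\eo y$ is instead suppressed only by $y^\sigma$. Memory-conserving processes with the rate $S^{-\Delta N}$ may be present as well, and Eq.~\eqref{eq:main} covers them. They cannot sustain the $1/t$ tail, because the soft channel has already removed the energy that would feed it.

For example, take $\Min=10^6$ g and $q=1/2$. The estimate $\delta\simeq(1-q)/[(p-1)\ln S]$ of \cite{DZZ25} is about $2\times10^{-4}$. For dipole emission we find $t_*\simeq2\times10^{-7}$ s, and hence $F\simeq2\times10^{-20}$ at recombination, $t\simeq10^{13}$ s.

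\section{Production of dark matter and the effects of soft emission}\label{sec:dm}

We consider PBHs of a single mass, formed during radiation domination, with $q\geq1/2$. The DM consists of the surviving PBHs and of a stable particle of mass $m_j$, which is produced only by evaporation and free-streams afterwards.

\subsection{Number of dark matter particles emitted by one PBH}

In this subsection we take all emissions to be single steps at fixed memory. Let $B_j(\omega)$ be the probability that a step of energy $\omega$ produces the DM particle. It vanishes for $\omega<m_j$. Each level above the lowest one is left exactly once, so the mean number of particles does not depend on the timing of the steps:
\begin{equation}
N_j=\sum_\ell B_j(\omega_\ell)\simeq\ell_*\int_0^1\dd u\;B_j\big(\eo(1-u^{p-1})\big).
\label{eq:Nj}
\end{equation}
The sum is a Riemann sum of the integral, so the error is of the order of the total variation of $B_j$, that is, a few particles. Emission that is incomplete today, or that comes from the fully burdened phase, changes $m_jN_j$ by at most $q\Min[F(t_0)+\eta]$.

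With $z=m_j/\eo$ and Eq.~\eqref{eq:q}, the mass converted into particles is
\begin{equation}
\frac{m_jN_j}{\Min}=(1-q)\,\mathcal Y_j,\qquad
\mathcal Y_j=\frac{p\,z}{p-1}\int_0^1\dd u\;B_j\big(\eo(1-u^{p-1})\big).
\label{eq:Y}
\end{equation}
Let $\bar B_j$ be the largest value of $B_j$. For $z<1$ the integrand vanishes beyond $u=(1-z)^{1/(p-1)}$, and therefore
\begin{equation}
\mathcal Y_j\leq\bar B_j\,\frac{p}{p-1}\,z\,(1-z)^{\frac1{p-1}}\leq\bar B_j\,p^{-\frac1{p-1}} .
\label{eq:Ymax}
\end{equation}
The first inequality is an equality when the branching ratio is constant above threshold. The second is an equality at $z=1-1/p$.

In \cite{HMMM} the PBH heats up as it shrinks, and the yield of light particles is proportional to $1-q^2$. Here the quanta soften instead, and for a constant branching ratio the yield is proportional to $(1-q)\,p/(p-1)$. Heavy particles are produced at the beginning of the evaporation rather than at its end. The prototype has a single master mode, so it does not describe the Boltzmann tail at $m_j>\eo$.

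\subsection{Allowed range of PBH masses}

The ratio $R(t)/(q\Min)$ bounds the fraction of the DM mass that is injected after time $t$. We compare it with the limits on decaying relics, as in \cite{Montefalcone,DZZ25}.

The BBN limits reach $m_XY_X\sim10^{-14}$ GeV for lifetimes above $10^2$ s and are weaker for shorter lifetimes \cite{Kawasaki}. This corresponds to a DM fraction of about $2\times10^{-5}$. The CMB anisotropies exclude fractions down to $10^{-11}$--$10^{-10}$, for lifetimes near $10^{14}$ s \cite{Poulin}. Present-day fluxes limit the fraction per Hubble time to about $10^{-11}$ \cite{DZZ25}. We impose the stricter conditions
\begin{equation}
F(10^2\,{\rm s})\leq10^{-6},\qquad F(10^{12}\,{\rm s})\leq10^{-12},
\label{eq:crit}
\end{equation}
and count all of the emitted energy as visible. For $\sigma\geq3$ the product $tF(t)$ increases with $t$, so the first condition also gives
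\begin{equation}
F(t)\leq\min\Big(1,\frac{10^{-4}\,{\rm s}}{t}\Big)\qquad\text{for }t\leq10^2\,{\rm s}.
\label{eq:early}
\end{equation}

Write the two conditions as $F(t_i)\leq F_i$. Dropping the $1$ in the bracket of Eq.~\eqref{eq:main} and using Eq.~\eqref{eq:tstar}, we see that both hold for $\Min\leq M_{\max}$, where
\begin{equation}
\Big(\frac{M_{\max}}{1\,{\rm g}}\Big)^3=\frac{b\,\chi\,(\sigma-1)}{6\,(1-q)}\;
\min_i\left[\frac{t_i}{4\times10^{-28}\,{\rm s}}\Big(\frac{qF_i}{1-q}\Big)^{\frac{\sigma-1}{2}}\right].
\label{eq:Mmax}
\end{equation}
Table \ref{tab:1} lists the resulting values. BBN sets the limit for $\sigma=3$, and the CMB sets it for $\sigma=5$ and $7$. These are sufficient conditions, so heavier PBHs are not necessarily excluded. The dependence on the coupling is weak, $M_{\max}\propto b^{1/3}$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$1-q$ & $t_*/\tau$ & $\sigma=3$ & $\sigma=5$ & $\sigma=7$\\ \hline
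$1/2$ & $493$ & $7.9\times10^6$ & $2.1\times10^4$ & ---\\ \hline
$10^{-2}$ & $4.1$ & $1.8\times10^8$ & $2.2\times10^6$ & $1.2\times10^3$\\ \hline
$10^{-4}$ & $0.040$ & $3.9\times10^9$ & $2.3\times10^8$ & $5.7\times10^5$\\ \hline
\end{tabular}
\caption{\it The mass $M_{\max}$, in grams, below which the transition satisfies Eq.~\eqref{eq:crit}. We use $b=7.6\times10^{-3}$ and $\chi=\max[0.4,\,1-4(1-q)]$. The dash indicates that Eq.~\eqref{eq:Mmax} gives no useful range.}
\label{tab:1}
\end{table}

The lower edge of the window comes from the fully burdened phase and is the same as in the step model. For $k=2$ we have $P_kt_0/\Min\simeq5\times10^{-12}\,(10^5\,{\rm g}/\Min)^7$, and the $\gamma$-ray limits require $\Min\gtrsim10^5$ g \cite{Thoss,Dondarini}. For $k=3$ the edge moves to about $10^3$ g \cite{HMMM}.

For dipole emission and $k=2$, the evaporation constraints therefore allow
\begin{equation}
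10^5\,{\rm g}\lesssim\Min\lesssim8\times10^6\,{\rm g}
\label{eq:window}
\end{equation}
for every $p\geq2$ with $q\geq1/2$, and a wider range as $q$ increases. The admissible radiated fraction rises from about $10^{-10}$ to $1/2$. Even for $\sigma=7$, a window remains at $1-q=10^{-4}$.

\subsection{Dark matter from the stable PBHs and their products}

Let $\beta$ be the ratio of the PBH density to the radiation density at formation. If the comoving number of PBHs and the comoving entropy are conserved, the total abundance is \cite{HMMM}
\begin{equation}
\frac{\Omega_{\rm DM}h^2}{0.12}=3.5\times10^{27}\,\beta\,\Big(\frac{\Mp}{\Min}\Big)^{1/2}
\Big[q+\frac{m_jN_j}{\Min}\Big],
\end{equation}
for a collapse efficiency of $0.2$ and $106.75$ relativistic degrees of freedom. The entropy is indeed conserved to good accuracy. Releasing a fraction $\dd f$ of the DM mass at temperature $T$ changes it by a relative amount $(0.44\,{\rm eV}/T)\,\dd f$, and by Eq.~\eqref{eq:crit} the total is below $10^{-5}$. Inserting Eq.~\eqref{eq:Y}, we obtain
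\begin{equation}
\boxed{\;\frac{\Omega_{\rm DM}h^2}{0.12}=3.5\times10^{27}\,\beta\,\Big(\frac{\Mp}{\Min}\Big)^{1/2}
\big[\,q+(1-q)\,\mathcal Y_j\,\big],\;}
\label{eq:total}
\end{equation}
with $q$ given by Eq.~\eqref{eq:q}. This extends the abundance formula of \cite{HMMM} to a gradual transition. By Eq.~\eqref{eq:Ymax}, the two components obey the sharp bound
\begin{equation}
\frac{\Omega_j}{\Omega_{\rm PBH}}\leq\bar B_j\,p^{-\frac1{p-1}}\,\frac{1-q}{q}.
\label{eq:ratio}
\end{equation}
A species with $\bar B_j\sim10^{-2}$ thus contributes at most about one percent of the DM.

It remains to check that the particles are not too warm. This step uses only Eq.~\eqref{eq:main}, so it holds with arbitrary additional channels. A particle emitted with energy $\mathcal E$ at scale factor $a$ has a present velocity of at most $\mathcal Ea/m_j$, where $a(t_0)=1$. If its velocity exceeds $v$, its mass therefore satisfies $m_j<\mathcal Ea/v$.

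We apply this inequality to the particles emitted before $t_c=10^2$ s, when $a\lesssim\tilde a(t)=2.1\times10^{-10}\,(t/1\,{\rm s})^{1/2}$. For those emitted later we use $m_j\leq\mathcal E$. After an integration by parts, the fraction of the DM mass that moves faster than $v$ obeys
\begin{equation}
f_{>v}\leq\frac{1}{q\Min}\left[\frac1v\int_0^{t_c}\tilde a\,\langle P\rangle\,\dd t+R(t_c)\right]
\leq\frac1v\int_0^{\tilde a(t_c)}(F+\eta)\,\dd\tilde a+F(t_c)+\eta .
\end{equation}
Eq.~\eqref{eq:early} gives $\int F\,\dd\tilde a\leq2\,\tilde a(10^{-4}\,{\rm s})=4.2\times10^{-12}$. We choose $v=10^{-8}$, roughly the present velocity dispersion of a $7$ keV thermal relic, and find
\begin{equation}
f_{>v}<5\times10^{-4}\qquad\text{for every }m_j .
\end{equation}
This is about a tenth of the minimal density of massive neutrinos, and far below the sensitivity of Lyman-$\alpha$ data. Within the window, structure formation does not restrict the particle mass.

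\section{Conclusions}\label{sec:concl}

We have derived the transition to the memory-burdened phase from the prototype Hamiltonian coupled to a continuum. The gap of the master mode closes at the energy minimum, and any soft channel with a power-law rate drives the PBH towards that minimum. The energy released after time $t$ is then bounded by Eq.~\eqref{eq:main}, for every $p\geq2$ and whatever other memory-conserving channels are present. A gradual transition therefore need not produce the $1/t$ luminosity that was found to close the light PBH window.

For dipole emission the window survives even when half of the mass is radiated, as shown in Eq.~\eqref{eq:window} and Table \ref{tab:1}. The two-component scenario of \cite{HMMM} then passes the evaporation constraints without a step. Its abundance is given by Eq.~\eqref{eq:total}, and its particle fraction is bounded by Eq.~\eqref{eq:ratio}. The same bound implies that the transition releases too little energy today to give the high-energy neutrino signal proposed in \cite{DZZ25}.

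These conclusions rest on the prototype Hamiltonian, the golden rule and assumptions (i)--(iii), which have not been derived from quantum gravity. If soft emission were forbidden, or if memory leaked faster than the $S^{-k}$ rate, the argument would not apply. The tabulated masses come from conservative thresholds on the injected energy and not from a likelihood analysis. Finally, if a merger of two burdened PBHs produces a young black hole that radiates again, late mergers give a separate constraint that favours $1-q\ll1$ \cite{ZV,Dondarini}. We have not relaxed that constraint, and in that case the lower rows of Table \ref{tab:1} are the relevant ones.

\begin{thebibliography}{99}
\bibitem{Hawking} S.~W.~Hawking, Commun.\ Math.\ Phys.\ {\bf 43} (1975) 199.
\bibitem{Carr} B.~Carr, K.~Kohri, Y.~Sendouda and J.~Yokoyama, Rept.\ Prog.\ Phys.\ {\bf 84} (2021) 116902 [arXiv:2002.12778].
\bibitem{Dvali18} G.~Dvali, arXiv:1810.02336.
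\bibitem{Dvali20} G.~Dvali, L.~Eisemann, M.~Michel and S.~Zell, Phys.\ Rev.\ D {\bf 102} (2020) 103523 [arXiv:2006.00011].
\bibitem{DVZ} G.~Dvali, J.~S.~Valbuena-Berm\'udez and M.~Zantedeschi, Phys.\ Rev.\ D {\bf 110} (2024) 056029 [arXiv:2405.13117].
\bibitem{Alexandre} A.~Alexandre, G.~Dvali and E.~Koutsangelas, Phys.\ Rev.\ D {\bf 110} (2024) 036004 [arXiv:2402.14069].
\bibitem{Thoss} V.~Thoss, A.~Burkert and K.~Kohri, Mon.\ Not.\ Roy.\ Astron.\ Soc.\ {\bf 532} (2024) 451 [arXiv:2402.17823].
\bibitem{HMMM} M.~R.~Haque, S.~Maity, D.~Maity and Y.~Mambrini, JCAP {\bf 07} (2024) 002 [arXiv:2404.16815].
\bibitem{NCDM} V.~Thoss, L.~Lopez-Honorez, F.~K\"uhnel and M.~Hufnagel, JCAP {\bf 09} (2026) 036 [arXiv:2604.00090].
\bibitem{Montefalcone} G.~Montefalcone, D.~Hooper, K.~Freese, C.~Kelso, F.~K\"uhnel and P.~Sandick, Phys.\ Rev.\ D {\bf 113} (2026) 023524 [arXiv:2503.21005].
\bibitem{DZZ25} G.~Dvali, M.~Zantedeschi and S.~Zell, arXiv:2503.21740.
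\bibitem{Dondarini} A.~Dondarini, G.~Marino, P.~Panci and M.~Zantedeschi, arXiv:2506.13861.
\bibitem{Zhang} X.-Y.~Zhang, M.-T.~Yang and H.-B.~Jin, arXiv:2606.04707.
\bibitem{Swift} G.~Dvali, arXiv:2509.22540.
\bibitem{DZZ26} G.~Dvali, M.~Zantedeschi and S.~Zell, arXiv:2607.03560.
\bibitem{Ong} Y.~C.~Ong, arXiv:2610.18997.
\bibitem{Page} D.~N.~Page, arXiv:hep-th/0012020.
\bibitem{Banks} T.~Banks, arXiv:2608.12139.
\bibitem{Hooper} D.~Hooper, G.~Krnjaic and S.~D.~McDermott, JHEP {\bf 08} (2019) 001 [arXiv:1905.01301].
\bibitem{Kawasaki} M.~Kawasaki, K.~Kohri, T.~Moroi and Y.~Takaesu, Phys.\ Rev.\ D {\bf 97} (2018) 023502 [arXiv:1709.01211].
\bibitem{Poulin} V.~Poulin, J.~Lesgourgues and P.~D.~Serpico, JCAP {\bf 03} (2017) 043 [arXiv:1610.10051].
\bibitem{ZV} M.~Zantedeschi and L.~Visinelli, arXiv:2410.07037.
\end{thebibliography}

\end{document}
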